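\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb}
\DeclareMathOperator{\diam}{diam}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Goodness of Fit and True Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A good fit is often taken as evidence that a misspecified model's conclusions are nearly right. Existing guarantees for true parameters either bound the magnitude of misspecification or restrict its direction. We show that in nonlinear minimum distance models neither is needed, provided the prior on the log magnitude has a bounded density. We give a necessary and sufficient condition for a good fit to place pseudo-true values near true values, uniformly over such priors. In every analytic model that meets the condition, a ball around the pseudo-true value with radius proportional to a power of the $J$-statistic has correct average coverage and shrinks at the optimal rate. With $k$ moments and $p<k$ parameters the condition holds generically, and the best generically valid power is $1/(2\lceil (k+p)/(k-p)\rceil)$. In likelihood models with arbitrary contamination and a diffuse contamination share, the optimal diameter on clean data is of order $n^{-1/4}$.\\
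Keywords: Model Misspecification, Pseudo-True Values, Adaptive Inference\\
JEL Codes: C10, C11, C52
\end{abstract}

\section{Introduction}

Structural work in economics is commonly judged by how well it fits. A researcher matches a model with a few parameters to a larger number of moments, concedes that the model is only an approximation, and offers the closeness of the match as a reason to believe its counterfactuals.

Econometric theory gives this argument little support. Under misspecification, estimates converge to pseudo-true values (White, 1982; Hall and Inoue, 2003), which need not be near the quantities of interest. The $J$-statistic bounds the degree of misspecification from below, while the argument needs a bound from above. One literature therefore asks the researcher to supply a bound or a specific prior (Conley et al., 2012; Armstrong and Koles\'ar, 2021; Bonhomme and Weidner, 2022; Chernozhukov et al., 2025). A second leaves the magnitude of misspecification unknown and restricts its direction, through orthogonality (Koles\'ar et al., 2015), exchangeability (Kline, 2026), or rotation invariance (Andrews, Barnhard, and Carlson, 2026, henceforth ABC).

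ABC is our starting point. They study linear models, find that pseudo-true values guide Bayesian decisions only under special priors, and construct intervals of width proportional to $J^{1/2}$ with correct ex-ante coverage. Their guarantee requires that all directions of misspecification be equally likely in the metric of the chosen weighting matrix.

This paper shows that in nonlinear models the restriction on direction can be dropped, still with no bound on the magnitude. The direction may be chosen by an adversary who knows the model and the true parameter. We ask only that the magnitude not be fine-tuned, in the sense that its logarithm has a bounded conditional density. The reason this suffices is geometric. As misspecification grows, the moments move along a straight line, and a line cannot stay near a curved model for long. A large error that leaves a good fit is therefore a coincidence, whose probability we can bound. For instance, suppose the model predicts $(Y_1,Y_2)=(\theta,\theta^2)$. Then
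\begin{equation}\label{eq:intro}
Y_1\pm4\sqrt{|Y_2-Y_1^2|}
\end{equation}
covers $\theta$ with probability at least $0.9$ under every mean-zero normal prior on the errors in the two moments, whatever its covariance matrix.

There are three main results. The first characterizes, for any continuous model, the counterfactuals for which a good fit justifies acting on the pseudo-true value. The condition, identification along rays, is also necessary for the existence of any valid confidence set that shrinks as misspecification vanishes. It fails in linear models. The second result determines the optimal rate of shrinkage in every analytic model, and shows that a ball centered at the pseudo-true value attains it. The third computes the rate for smooth models. For a generic model with $k$ moments and $p<k$ parameters, a radius of order
\[
J^{1/(2\ell^*)},\qquad \ell^*=\left\lceil\frac{k+p}{k-p}\right\rceil,
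\]
is valid, and on an open set of models no procedure has a better rate. One over-identifying restriction is thus enough for informative inference, and $k\ge3p$ gives $J^{1/4}$.

These results also apply to the contamination model of Huber (1964), studied in econometrics by Horowitz and Manski (1995). Luo and Gao (2026) prove that an interval for a normal mean that is valid at every contamination share in $[0,0.05]$ has length of order at least $(\log n)^{-1/2}$, even on clean data. Wang et al.\ (2026) obtain faster rates by restricting the contaminating distribution. We leave that distribution arbitrary and instead average coverage over the share. The optimal length is then of order $n^{-1/4}$.

Several of our ingredients have antecedents. Inference from a single observation exploits the fact that a unimodal error rarely lands near a prespecified point (Abbott and Rosenblatt, 1963; Edelman, 1990; Portnoy, 2017). We replace that point by the entire model, which is what allows our sets to shrink at every parameter value. The view of exact cancellations as coincidences is familiar from work on faithfulness in causal models (Uhler et al., 2013). We describe rates through a modulus of continuity, in the spirit of Donoho and Liu (1991). Orders of contact govern rates of model selection in Evans (2020), and the rate $n^{-1/4}$ arises for finite mixtures in Chen (1995). Our count of generic contact orders is a standard transversality argument, and for hypersurfaces it goes back at least to Landis (1981).

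Section \ref{sec:setting} describes the setting. Section \ref{sec:fit} gives the characterization, Section \ref{sec:rates} derives optimal confidence sets, and Section \ref{sec:finite} adds sampling uncertainty. Proofs follow the references.

\section{Setting}\label{sec:setting}

\subsection{Nonlinear Minimum Distance Model}

Until Section \ref{sec:finite} we follow ABC in treating the distribution $P$ of the data as known. The parameter $\theta$ lies in a compact set $\Theta\subset\R^p$, and the model asserts that
\[
g(\theta;P)=Y-m(\theta)=0,
\]
where $Y=Y(P)\in\R^k$ and $m:\Theta\to\R^k$ is continuous.\footnote{In classical minimum distance problems $m$ is given by theory. Any continuous moment function has this form with $Y=g(\theta^\circ;P)$ and $m(\theta)=g(\theta^\circ;P)-g(\theta;P)$ for a fixed $\theta^\circ$. In that case our priors are conditional on $m$, just as those of ABC are conditional on the Jacobian.} Write $\M=m(\Theta)$. The quantity of interest is $\kappa(\theta)$, for a continuous vector-valued function $\kappa$.

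The true $\theta$ is well defined even if the model is wrong, and satisfies
\[
Y=m(\theta)+\eta
\]
for a misspecification vector $\eta$. Fix a positive definite matrix $W$ and let $\|y\|=\sqrt{y'Wy}$. We write $|\cdot|$ for the Euclidean norm. The objective function and the population $J$-statistic are
\[
Q(\tilde\theta)=\|Y-m(\tilde\theta)\|^2,\qquad J=\min_{\tilde\theta\in\Theta}Q(\tilde\theta).
\]
The pseudo-true value $\theta_W$ is any measurable choice of minimizer.

\paragraph{Example: Calvo Pricing} Each firm keeps its price with probability $\theta\in[0,1]$ in each period. If $Y_j$ is the share of prices unchanged after $j=1,2$ periods, then $m(\theta)=(\theta,\theta^2)'$. The model fails if, for example, some firms follow another pricing rule. $\triangle$

\paragraph{Example: Earnings Dynamics} Earnings follow an AR(1) process with variance $s\in[s_0,s_1]$, where $0<s_0<s_1$, and persistence $\rho\in[0,1]$. If $Y=(Y_0,Y_1,Y_2)'$ collects the first autocovariances, then $\theta=(s,\rho)$ and $m(\theta)=s(1,\rho,\rho^2)'$. Measurement error or an omitted permanent component makes $\eta\ne0$. $\triangle$

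\subsection{Priors on Misspecification}

If $\eta$ may be any fixed vector, then any $Y$ can arise with certainty under any $\theta$, and nothing can be learned. We exclude this degree of fine-tuning along a single dimension.

\begin{assumption}\label{ass:prior}
Under the prior $\pi$ we can write $\eta=TV$, for a random vector $V\in\R^k$ and a random scalar $T>0$ such that, conditional on $(\theta,V)$, $\log T$ has a density bounded by $c$.
\end{assumption}

Let $\Pi_c$ be the class of such priors. The distribution of $(\theta,V)$ is arbitrary. It may be a point mass, and $V=0$ gives correct specification. The class is closed under mixtures and under all linear maps of $\eta$. It therefore places no bound on the size of $\eta$ and does not depend on $W$. For a sense of scale, $c=1/2$ implies that no window $[t,1.1t]$ contains $T$ with conditional probability above 5\%.

The product form arises naturally from mixtures. If $Y$ is a vector of means and a share $T$ of units follow an arbitrary distribution $G$ in place of the model, then $\eta=T(Y(G)-m(\theta))$. Any non-increasing conditional density for $T$ gives $c=1$.

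Call a prior \emph{normal} if $\theta$ is fixed and $\eta\sim N(0,\Sigma)$ for some positive semidefinite $\Sigma$. Let $\mu(A)=\int_A dt/t$ denote logarithmic length on $(0,\infty)$.

\begin{lemma}\label{lem:rays}
(i) If $\eta|\theta$ has a density that is non-increasing along each ray from the origin, then $\pi\in\Pi_k$. Normal priors belong to $\Pi_c$ for $c=\sqrt{k/\pi}$.

(ii) For every Borel set $A\subseteq\Theta\times\R^k$,
\[
\sup_{\pi\in\Pi_c}Pr_\pi\{(\theta,\eta)\in A\}=\min\Big\{1,\ c\sup_{\theta,v}\mu\{t>0:(\theta,tv)\in A\}\Big\}.
\]
\end{lemma}

In particular, $\Pi_k$ contains the rotation-invariant priors of ABC that have non-increasing densities, for all weighting matrices at once. As in ABC, a confidence set $C(Y)$ has \emph{coverage} $1-\alpha$ under $\pi$ if $Pr_\pi\{\kappa(\theta)\in C(Y)\}\ge1-\alpha$.\footnote{We require $\{y:z\in C(y)\}$ to be Borel for each $z$. Statements about diameters use outer probability where necessary.}

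\paragraph{Example: Calvo Pricing (Continued)} Consider the interval
\[
Y_1\pm\sqrt{\coth(\alpha/2c)\,|Y_2-Y_1^2|}.
\]
If $\eta=tv$, it misses $\theta$ exactly when $v_1\ne0$ and $|t_0/t-1|<\tanh(\alpha/2c)$, where $t_0=(v_2-2\theta v_1)/v_1^2$. This set of $t$ is empty if $t_0\le0$, and otherwise has logarithmic length $\alpha/c$. By Lemma \ref{lem:rays}, worst-case coverage over $\Pi_c$ is exactly $1-\alpha$. Taking $c=\sqrt{2/\pi}$ and $\alpha=0.1$ and rounding up gives \eqref{eq:intro}. $\triangle$

\section{Good Fit and Optimal Decisions}\label{sec:fit}

For a true value $\theta$ and a direction $v\in\R^k$, the magnitudes at which the model fits perfectly but gives a wrong answer are
\[
Z(\theta,v)=\{t>0:\ m(\theta)+tv=m(\tilde\theta)\text{ for some }\tilde\theta\text{ with }\kappa(\tilde\theta)\ne\kappa(\theta)\}.
\]
We say that $\kappa$ is \emph{identified along rays} if every $Z(\theta,v)$ has Lebesgue measure zero. For $v=0$ this is ordinary identification under correct specification. Given ordinary identification, it suffices that $\M$ meet each line in a set of length zero.

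To assess informativeness, let $Pr_{\theta,\sigma}$ denote probability when $Y\sim N(m(\theta),\sigma^2W^{-1})$. Small $\sigma$ is the favorable case of slight, rotation-invariant misspecification.

\begin{proposition}\label{prop:iff}
The following are equivalent.
\begin{itemize}
\item[(i)] $\kappa$ is identified along rays.
\item[(ii)] For all $c>0$ and $\delta>0$,
\[
\lim_{\eps\to0}\ \sup_{\pi\in\Pi_c}Pr_\pi\{J\le\eps^2,\ |\kappa(\theta_W)-\kappa(\theta)|\ge\delta\}=0.
\]
\item[(iii)] For all $c>0$ and $\alpha\in(0,1)$, there is a function $r$ with $r(J)\to0$ as $J\to0$ such that the closed ball with center $\kappa(\theta_W)$ and radius $r(J)$ has coverage $1-\alpha$ under every $\pi\in\Pi_c$.
\item[(iv)] For all $\alpha\in(0,1)$, some confidence set has coverage $1-\alpha$ under all normal priors and, for each $\theta$, has diameter tending to zero in $Pr_{\theta,\sigma}$-probability as $\sigma\to0$.
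\end{itemize}
\end{proposition}

Statement (iv) asks very little. If any procedure meets it, then the pseudo-true value and the $J$-statistic suffice for inference under the much larger class $\Pi_c$.

Statement (ii) explains when pseudo-true values matter for decisions. Take any $\eps_n\to0$ and any priors $\pi_n\in\Pi_c$ under which a good fit is unsurprising, meaning that $Pr_{\pi_n}\{J\le\eps_n^2\}$ is bounded away from zero. By (ii), conditional on $J\le\eps_n^2$ we have $\kappa(\theta_W)-\kappa(\theta)\to0$ in probability. By iterated expectations, the posterior concentrates at $\kappa(\theta_W)$ in conditional probability. For any compact action set and continuous loss $L(a,\kappa)$, uniform continuity then implies that plugging in $\kappa(\theta_W)$ has vanishing conditional regret, even relative to knowing $\theta$. Neither rotation invariance nor thin tails is needed. This complements the fragility results of ABC, which hold $J>0$ fixed.

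If $m$ is linear and $\Theta$ is convex, then $\M$ contains the segment between any two of its points, so no non-constant $\kappa$ is identified along rays. Some further restriction, such as that of ABC, is then unavoidable. In other models the answer can differ across counterfactuals.

\paragraph{Example: Earnings Dynamics (Continued)} Changing $s$ moves $m(\theta)$ along a line, so the variance is not identified along rays. The persistence is. The quadratic form $F(y)=y_0y_2-y_1^2$ vanishes on $\M$, and
\[
F\big((1-t)m(\theta)+tm(\tilde\theta)\big)=t(1-t)\nabla F(m(\theta))'m(\tilde\theta)=t(1-t)s\tilde s(\rho-\tilde\rho)^2 .
\]
A line through two points of $\M$ with different $\rho$ therefore meets $\M$ nowhere else. $\triangle$

\section{Confidence Sets Based on Curvature}\label{sec:rates}

\subsection{Optimal Width in Analytic Models}

\begin{assumption}\label{ass:analytic}
$\Theta$ is connected, $\kappa$ is not constant, and the graphs of $m$ and $\kappa$ are subanalytic sets.
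\end{assumption}

The last condition holds if $\Theta$ is a box and $m$ and $\kappa$ are real analytic on a neighborhood of it. It also holds if they are defined by finitely many polynomial equations and inequalities. Kinks, rank-deficient Jacobians, and unidentified nuisance parameters are allowed.

The magnitudes at which some $\tilde\theta$ fits to within $\eps$ while being wrong by $\delta$ are
\[
E(\theta,v,\eps,\delta)=\{t>0:\ \|m(\theta)+tv-m(\tilde\theta)\|\le\eps,\ |\kappa(\tilde\theta)-\kappa(\theta)|\ge\delta\text{ for some }\tilde\theta\}.
\]
For $\eps,\lambda>0$, define the modulus
\[
\omega(\eps,\lambda)=\sup\{\delta\ge0:\ [1,1+\lambda]\subseteq E(\theta,v,\eps,\delta)\text{ for some }\theta,v\}.
\]
This is the largest error that can accompany a fit of $\eps$ over a whole range of magnitudes.

\begin{lemma}\label{lem:exponent}
Suppose Assumption \ref{ass:analytic} holds and $\kappa$ is identified along rays. There is a unique rational $\gamma>0$ such that $\sup_{\eps>0}\omega(\eps,\lambda)/\eps^\gamma<\infty$ for all $\lambda>0$, and $\liminf_{\eps\to0}\omega(\eps,\lambda_0)/\eps^\gamma>0$ for some $\lambda_0>0$.
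\end{lemma}

\begin{proposition}\label{prop:rate}
Under the conditions of Lemma \ref{lem:exponent}:
\begin{itemize}
\item[(a)] For all $c>0$ and $\alpha\in(0,1)$ there is a finite critical value $x$ such that
\begin{equation}\label{eq:main}
\inf_{\pi\in\Pi_c}Pr_\pi\Big\{|\kappa(\tilde\theta)-\kappa(\theta)|\le x\,Q(\tilde\theta)^{\gamma/2}\text{ for all }\tilde\theta\in\Theta\Big\}\ge1-\alpha .
\end{equation}
In particular, the ball with center $\kappa(\theta_W)$ and radius $xJ^{\gamma/2}$ has coverage $1-\alpha$ under every $\pi\in\Pi_c$.
\item[(b)] There are $\alpha_0,b>0$ such that every confidence set $C$ with coverage $1-\alpha_0$ under all normal priors satisfies, for all small $\sigma$,
\[
\sup_\theta Pr_{\theta,\sigma}\{\diam C(Y)\ge b\sigma^\gamma\}\ge1/2 .
\]
\end{itemize}
\end{proposition}

The ball in (a) always has diameter at most $2x\|\eta\|^\gamma$, so it attains the rate in (b) without knowledge of $\sigma$. Since \eqref{eq:main} holds for all $\tilde\theta$ simultaneously, it also covers local minimizers, informal calibrations, and estimates from weighting matrices chosen after seeing the data.

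By Lemma \ref{lem:rays}(ii), the guarantee can be stated without priors. For every true parameter and every direction, the magnitudes at which the bound in \eqref{eq:main} fails have logarithmic length at most $\alpha/c$. This condition also determines the smallest valid $x$.

\paragraph{Example: Earnings Dynamics (Continued)} Let $\kappa(\theta)=\rho$, and suppose that $[1,1+\lambda]\subseteq E(\theta,v,\eps,\delta)$ with $\eps,\lambda\le1$. Then $F(m(\theta)+tv)=t\nabla F(m(\theta))'v+t^2F(v)$ is $O(\eps)$ at $t=1$ and at $t=1+\lambda$, so $\nabla F(m(\theta))'v=O(\eps/\lambda)$. For the $\tilde\theta$ corresponding to $t=1$, the left side equals $s\tilde s(\rho-\tilde\rho)^2+O(\eps)$. Hence $\delta=O(\sqrt{\eps/\lambda})$. Tangent lines in the $\rho$ direction attain the order $\sqrt\eps$. Thus $\gamma=1/2$, and the optimal width for the persistence is of order $J^{1/4}$. $\triangle$

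\subsection{Smooth and Generic Models}

In this subsection $\kappa(\theta)=\theta$, $k>p$, and $\Theta$ is a box with non-empty interior. Call $m$ \emph{regular} if it is analytic on a neighborhood of $\Theta$, and is one-to-one with Jacobian of rank $p$ on $\Theta$. A line has \emph{contact of order $\ell$} with the model at $\theta$ if, for its direction $v\ne0$ and some smooth curve $\vartheta$ in $\R^p$ with $\vartheta(0)=\theta$,
\[
m(\vartheta(t))=m(\theta)+tv+O(|t|^\ell).
\]
Every tangent line has contact of order two, and the tangent at an inflection point has contact of order three.

\begin{proposition}\label{prop:contact}
Let $m$ be regular and let $\ell\ge2$ be an integer.
\begin{itemize}
\item[(a)] If no line has contact of order $\ell+1$ at any point of $\Theta$, then $\theta$ is identified along rays. Moreover, \eqref{eq:main} holds with $1/\ell$ in place of $\gamma$ and $x=K\max\{1,c/\alpha\}$, where $K$ does not depend on $c$ or $\alpha$.
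\item[(b)] If some line has contact of order $\ell$ at an interior point of $\Theta$, then for each $\alpha<1/2$ there is $b>0$ such that every $C$ with coverage $1-\alpha$ under all normal priors satisfies $\sup_\theta Pr_{\theta,\sigma}\{\diam C(Y)\ge b\sigma^{1/\ell}\}\ge b$ for all small $\sigma$.
\end{itemize}
\end{proposition}

When both hypotheses hold, comparison with Proposition \ref{prop:rate} gives $\gamma=1/\ell$. For typical models, $\ell$ can be bounded by counting moments and parameters.

\begin{proposition}\label{prop:generic}
Let $\ell^*=\lceil(k+p)/(k-p)\rceil$.
\begin{itemize}
\item[(a)] For every regular $m$ and Lebesgue almost every sufficiently small polynomial map $\psi:\R^p\to\R^k$ of degree at most $\ell^*$, the model $m+\psi$ is regular and satisfies the hypothesis of Proposition \ref{prop:contact}(a) with $\ell=\ell^*$.
\item[(b)] There is a regular model such that all regular models sufficiently close to it in $C^{\ell^*}$ satisfy the hypothesis of Proposition \ref{prop:contact}(b) with $\ell=\ell^*$. If $k\ge3p$, every regular model does.
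\end{itemize}
\end{proposition}

Linear models are thus exceptional. Added moments improve the generic rate until $k=3p$, where it reaches $J^{1/4}$, the best rate possible in any regular model. The gap between $J^{1/4}$ and the $J^{1/2}$ of ABC is the cost of allowing every direction of misspecification.

\subsection{Explicit Critical Values}

When the model is curved at all scales there is a closed-form critical value, which requires neither analyticity nor any adjustment for dimension. Circles below are defined using $\|\cdot\|$.

\begin{proposition}\label{prop:explicit}
Suppose $\M$ has at least three points, and any three distinct points of $\M$ lie on a circle of radius at most $R$. Let $x=2R\coth(\alpha/2c)$. Under every $\pi\in\Pi_c$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:circle}
\|m(\tilde\theta)-m(\theta)\|\,\|\eta\|\le x\,Q(\tilde\theta)^{1/2}\quad\text{for all }\tilde\theta\in\Theta.
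\end{equation}
On this event $\|m(\theta_W)-m(\theta)\|\le J^{1/2}+x^{1/2}J^{1/4}$. If $\M$ is a circle of radius $R$, the worst-case probability of \eqref{eq:circle} is exactly $1-\alpha$.
\end{proposition}

Up to the factor involving $\alpha/c$, the leading term is the geometric mean of the misfit $J^{1/2}$ and the radius $R$. A nearly flat model must fit very well before its fit is informative.

\subsection{Nonlinear Forms of Misspecification}

An omitted mechanism need not shift the moments in proportion to its strength. Let $\Pi_{c,d}$ be the class of priors under which $\eta=V(T)$, where $V$ is a random polynomial path of degree at most $d$ with $V(0)=0$, and $T$ is as in Assumption \ref{ass:prior}. For such a path $v$, define $Z(\theta,v)$ with $v(t)$ in place of $tv$.

\begin{proposition}\label{prop:poly}
Suppose Assumption \ref{ass:analytic} holds and $Z(\theta,v)$ has measure zero for all $\theta$ and all such paths $v$. Then Proposition \ref{prop:rate}(a) holds over $\Pi_{c,d}$ for some exponent $\gamma_d>0$. For $\kappa(\theta)=\theta$, these conditions hold for almost every sufficiently small perturbation of a regular model by a polynomial map of degree at most $\lceil(kd+p)/(k-p)\rceil$.
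\end{proposition}

\section{Confidence Sets in Finite Samples}\label{sec:finite}

\subsection{Estimated Moments}

Now suppose that $m$ is known and we observe an estimate $Y_n$ of $Y$. Let $\theta_n$ minimize $\|Y_n-m(\cdot)\|^2$, and let $J_n$ be the minimized value.

\begin{proposition}\label{prop:sample}
Suppose \eqref{eq:main} holds and $Pr\{\|Y_n-Y\|>r_n\}\le\alpha'$. Then the ball with center $\kappa(\theta_n)$ and radius $x(J_n^{1/2}+r_n)^\gamma$ has coverage $1-\alpha-\alpha'$ under every $\pi\in\Pi_c$. If $Y_n|Y\sim N(Y,W^{-1}/n)$, the lower bounds in Propositions \ref{prop:rate}(b) and \ref{prop:contact}(b) apply to sets $C(Y_n)$, evaluated at $\eta=0$ with $\sigma=n^{-1/2}$.
\end{proposition}

Sampling error need bear no relation to misspecification. With root-$n$ consistent moments, the optimal diameter under correct specification is of order $n^{-\gamma/2}$. For generic models with $k\ge3p$ this is $n^{-1/4}$. Armstrong and Koles\'ar (2021) show that confidence intervals cannot adapt to the degree of local misspecification. There is no conflict: their coverage is for each fixed $\eta$, and at their scale $n^{-1/2}$ smooth models are linear.

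\subsection{Contaminated Likelihood Models}

Let $P_\theta$ have density $f_\theta$ with respect to a $\sigma$-finite measure $\nu$, where $\Theta$ is a compact box with non-empty interior. We observe $n$ independent draws from
\[
P=(1-T)P_\theta+TG,
\]
where $G$ is an arbitrary distribution. Let $\Pi_c^H$ be the class of priors on $(\theta,G,T)$ under which $T\in(0,1]$ and, given $(\theta,G)$, $\log T$ has a density bounded by $c$. Taking $G=P_\theta$ gives clean data, while $T$ may exceed one half.

\begin{assumption}\label{ass:lik}
(i) The map $\theta\mapsto f_\theta\in L^1(\nu)$ is analytic on a neighborhood of $\Theta$ and one-to-one on $\Theta$. (ii) For all $\theta\in\Theta$ and $u\ne0$, the derivatives $\partial_1f_\theta,\dots,\partial_pf_\theta$ and the second directional derivative $\partial_u^2f_\theta$ are linearly independent. (iii) For some interior point $\theta_0$ and unit vector $u$, $\int(\partial_u^2f_\theta)^2/f_{\tilde\theta}\,d\nu$ is bounded for $\theta,\tilde\theta$ near $\theta_0$.
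\end{assumption}

Part (ii) is a local version of the strong identifiability condition of Chen (1995). The assumption holds in a minimal exponential family with sufficient statistic $S$, for $\Theta$ in the interior of the natural parameter space, unless $(u'S)^2$ is almost surely affine in $S$ for some $u\neq0$. It thus covers Poisson means, and normal means with known covariance. Let $d_{TV}(P)$ be the total variation distance from $P$ to $\{P_\theta:\theta\in\Theta\}$.

\begin{proposition}\label{prop:huber}
Suppose Assumption \ref{ass:lik} holds, $c\ge1$, and $0<\alpha<1/2$. There are constants $b,K>0$ such that, for every $n$:
\begin{itemize}
\item[(a)] Some confidence set $C_n$ for $\theta$ has coverage $1-\alpha$ under all priors in $\Pi_c^H$ and satisfies $E_P[\diam C_n]\le K(n^{-1/4}+d_{TV}(P)^{1/2})$ for every distribution $P$.
\item[(b)] Every confidence set with this coverage satisfies, for all $\eps\in[0,1]$,
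\[
\sup_{P:\,d_{TV}(P)\le\eps}E_P[\diam C_n]\ge b(n^{-1/4}+\eps^{1/2}).
\]
\end{itemize}
\end{proposition}

For a normal mean with actual contamination share $\eps$, the optimal length in Luo and Gao (2026) is of order $(\log n)^{-1/2}+(\log(1/\eps))^{-1/2}$. Their guarantee differs from ours because it holds at each fixed share up to a known bound. Proposition \ref{prop:huber} shows that the logarithmic rate depends on the adversary's ability to match $G$ closely to the share.

\section{Conclusion}

A good fit supports a model's conclusions, for all directions of misspecification and all diffuse priors on its magnitude, exactly when those conclusions are identified along rays. This holds in generic over-identified models. In analytic models the pseudo-true value and a power of the $J$-statistic then give a rate-optimal confidence set.

The guarantee has limits. Like that of ABC it is ex ante, so a decision-maker who thought a good fit very unlikely may still regard it as a fluke. It also gives no protection against an omitted mechanism that moves the moments along the model itself. Within those limits, it shows what a researcher who appeals to fit should report: the $J$-statistic, together with the curvature of the model in the directions that matter for the counterfactual.

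\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbott, J. H. and J. I. Rosenblatt (1963). Two stage estimation with one observation on the first stage. \emph{Annals of the Institute of Statistical Mathematics} 14.

Andrews, I., H. Barnhard, and J. Carlson (2026). True and pseudo-true parameters. arXiv:2604.15563.

Armstrong, T. B. and M. Koles\'ar (2021). Sensitivity analysis using approximate moment condition models. \emph{Quantitative Economics} 12.

Bonhomme, S. and M. Weidner (2022). Minimizing sensitivity to model misspecification. \emph{Quantitative Economics} 13.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. \emph{Annals of Statistics} 23.

Chernozhukov, V., C. B. Hansen, L. Kong, and W. Wang (2025). Plausible GMM: A quasi-Bayesian approach. Working paper.

Conley, T. G., C. B. Hansen, and P. E. Rossi (2012). Plausibly exogenous. \emph{Review of Economics and Statistics} 94.

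Donoho, D. L. and R. C. Liu (1991). Geometrizing rates of convergence, II. \emph{Annals of Statistics} 19.

Edelman, D. (1990). A confidence interval for the center of an unknown unimodal distribution based on a sample of size 1. \emph{The American Statistician} 44.

Evans, R. J. (2020). Model selection and local geometry. \emph{Annals of Statistics} 48.

Hall, A. R. and A. Inoue (2003). The large sample behaviour of the generalized method of moments estimator in misspecified models. \emph{Journal of Econometrics} 114.

Horowitz, J. L. and C. F. Manski (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica} 63.

Huber, P. J. (1964). Robust estimation of a location parameter. \emph{Annals of Mathematical Statistics} 35.

Kline, P. (2026). Repairing locally misspecified GMM: An empirical Bayes approach. arXiv:2608.23925.

Koles\'ar, M., R. Chetty, J. Friedman, E. Glaeser, and G. W. Imbens (2015). Identification and inference with many invalid instruments. \emph{Journal of Business and Economic Statistics} 33.

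Landis, E. E. (1981). Tangential singularities. \emph{Functional Analysis and Its Applications} 15.

Lion, J.-M. and J.-P. Rolin (1997). Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. \emph{Annales de l'Institut Fourier} 47.

Luo, Y. and C. Gao (2026). Adaptive robust confidence intervals. \emph{Annals of Statistics} 54, 1128--1152.

Portnoy, S. (2017). Some theorems on optimality of a single observation confidence interval for the mean of a normal distribution. arXiv:1702.05545.

Uhler, C., G. Raskutti, P. B\"uhlmann, and B. Yu (2013). Geometry of the faithfulness assumption in causal inference. \emph{Annals of Statistics} 41.

van den Dries, L. and C. Miller (1996). Geometric categories and o-minimal structures. \emph{Duke Mathematical Journal} 84.

van den Dries, L. and P. Speissegger (2002). O-minimal preparation theorems. In \emph{Model Theory and Applications}, Quaderni di Matematica 11.

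Wang, Q., S. Chai, and C. Gao (2026). Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992.

White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50.
\par}

\section{Proofs}

\paragraph{Proof of Lemma \ref{lem:rays}}
(i) Let $f$ be the density of $\eta|\theta$, and set $T=|\eta|$ and $V=\eta/T$. The conditional density of $\log T$ at $\log t$ is
\[
\frac{t^kf(tV)}{\int_0^\infty s^{k-1}f(sV)\,ds}.
\]
The denominator is at least $f(tV)t^k/k$, so the ratio is at most $k$. For a normal prior write $\eta=\Sigma^{1/2}\xi$ with $\xi\sim N(0,I_k)$, and set $T=|\xi|$ and $V=\eta/T$, which are independent. The density of $\log T$ is largest at $T^2=k$, where it equals $2(k/2)^{k/2}e^{-k/2}/\Gamma(k/2)$. By Stirling's lower bound this is at most $\sqrt{k/\pi}$.

(ii) The upper bound follows by conditioning on $(\theta,V)$. For the lower bound fix $(\theta,v)$. Choose a set of logarithmic length $1/c$ that either contains or is contained in $\{t:(\theta,tv)\in A\}$, and let $T$ have density $c/t$ on that set. $\Box$

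\bigskip
The lower bounds for minimum distance models use the next lemma. Let $\Phi$ denote the standard normal distribution.

\begin{lemma}\label{lem:lower}
Let $C$ have coverage $1-\alpha$ under all normal priors. Fix $\theta$ and $v$, and let $h_\sigma(t)$ be the probability that $\kappa(\theta)\notin C(Y)$ when $Y\sim N(m(\theta)+tv,\sigma^2W^{-1})$. Then $\int h_\sigma\,d\Phi\le\alpha$, so any set of $\Phi$-measure $\beta>0$ contains a $t$ with $h_\sigma(t)\le\alpha/\beta$. Moreover, for all $t$ and $\tilde\theta$,
\begin{equation}\label{eq:lower}
Pr_{\tilde\theta,\sigma}\{\diam C\ge|\kappa(\tilde\theta)-\kappa(\theta)|\}\ge1-\alpha-h_\sigma(t)-\frac{\|m(\theta)+tv-m(\tilde\theta)\|}{\sigma}.
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:lower}}
The integral is the non-coverage probability when $\eta\sim N(0,vv'+\sigma^2W^{-1})$. The last term in \eqref{eq:lower} bounds the total variation distance between the distribution defining $h_\sigma(t)$ and $Pr_{\tilde\theta,\sigma}$. Hence, under $Pr_{\tilde\theta,\sigma}$, the set $C$ misses $\kappa(\theta)$ with probability at most $h_\sigma(t)$ plus that term. It misses $\kappa(\tilde\theta)$ with probability at most $\alpha$. $\Box$

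\paragraph{Proof of Proposition \ref{prop:iff}}
(i)$\Rightarrow$(ii). The event in (ii) implies $T\in E(\theta,V,\eps,\delta)$. By Lemma \ref{lem:rays} it suffices to show that, for each $\delta>0$,
\begin{equation}\label{eq:uniform}
\lim_{\eps\to0}\sup_{\theta,v}\mu(E(\theta,v,\eps,\delta))=0.
\end{equation}
Since $\mu$ is scale invariant, we need only consider $v=0$ and $\|v\|=1$. By (i) with $v=0$ and compactness, there is $b>0$ such that $\|m(\tilde\theta)-m(\theta)\|\ge2b$ whenever $|\kappa(\tilde\theta)-\kappa(\theta)|\ge\delta$. So for $\eps\le b$ the set $E$ is empty if $v=0$, and is a closed subset of $[b,b+\diam\M]$ if $\|v\|=1$.

If \eqref{eq:uniform} fails, there are $\eps_n\to0$, $\theta_n\to\theta$, and unit vectors $v_n\to v$ such that the sets $E_n=E(\theta_n,v_n,\eps_n,\delta)$ have $\mu(E_n)$ bounded away from zero. They eventually lie in a common set of finite measure, so the set of $t$ that belong to infinitely many $E_n$ has positive measure. For each such $t$, a convergent subsequence of the corresponding $\tilde\theta_n$ shows that $t\in Z(\theta,v)$. This contradicts (i).

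(ii)$\Rightarrow$(iii). For $j\ge1$ choose $\eps_j\downarrow0$ such that the supremum in (ii), with $\eps=\eps_j$ and $\delta=2^{-j}$, is at most $\alpha2^{-j}$. Let $r(J)=\inf\{2^{-j}:J\le\eps_j^2\}$, with $\inf\emptyset=\infty$. Non-coverage implies one of these events, so it has probability at most $\alpha$.

(iii)$\Rightarrow$(iv). This follows from Lemma \ref{lem:rays}(i) and $J\le\|\eta\|^2$.

(iv)$\Rightarrow$(i). Suppose some $Z(\theta,v)$, which is $\sigma$-compact, has $\Phi$-measure $\beta>0$. Choose $\alpha$ with $(1-\alpha)\beta>\alpha$, and take $C$ as in (iv). For $t\in Z(\theta,v)$, apply \eqref{eq:lower} with the $\tilde\theta$ in the definition of $Z$. The left side tends to zero and the last term vanishes, so $\liminf_{\sigma\to0}h_\sigma(t)\ge1-\alpha$. Fatou's lemma gives $\alpha\ge(1-\alpha)\beta$, a contradiction. $\Box$

\paragraph{Facts on subanalytic sets}
Call a set or function \emph{definable} if it is globally subanalytic. We use three known facts. For the first two see van den Dries and Miller (1996). The third is the preparation theorem (Lion and Rolin, 1997; van den Dries and Speissegger, 2002, Theorem 2.1).
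\begin{itemize}
\item[(F1)] Semialgebraic sets and compact subanalytic sets are definable. Definable sets are closed under finite unions, complements, products, and projections. Hence definability is preserved by quantifiers, finite-valued suprema, and rational powers.
\item[(F2)] If $S\subseteq\R^j\times\R$ is definable, each section $\{t:(z,t)\in S\}$ is a finite union of intervals, possibly degenerate, whose number is bounded uniformly in $z$.
\item[(F3)] If $f:\R^j\times\R\to\R$ is definable, its domain is covered by finitely many definable pieces on each of which
\[
f(z,t)=|t-\phi(z)|^rA(z)U(z,t),\qquad t\ne\phi(z),\qquad 1/2<U(z,t)<3/2,
\]
for a rational $r$ and definable functions $\phi,A,U$ that depend on the piece.
\end{itemize}
To apply (F3) we extend functions by zero outside their domains.

\paragraph{Proof of Lemma \ref{lem:exponent}}
The function $\omega$ is bounded, and is definable by (F1). It is strictly positive: otherwise, taking $v=0$ would show that $\kappa$ is locally constant, and hence constant. By \eqref{eq:uniform}, $\omega(\eps,\lambda)\to0$ as $\eps\to0$ for each $\lambda$.

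Apply (F3) with $z=\lambda$ and $t=\eps$. By (F2), for each $\lambda$ a single piece contains $(\lambda,\eps)$ for all small $\eps>0$. Since $\omega$ is positive and tends to zero, on this piece $A(\lambda)>0$, $\phi(\lambda)=0$, and $r>0$. Thus $\omega(\eps,\lambda)$ has exact order $\eps^{r(\lambda)}$ as $\eps\to0$, where $r(\lambda)$ takes finitely many positive rational values. The smallest of these is the unique $\gamma$ with the stated properties. $\Box$

\bigskip
The next lemma converts a bound on $\omega$, which concerns one $\eps$ at a time, into a bound that holds for all degrees of fit at once.

\begin{lemma}\label{lem:upper}
Suppose Assumption \ref{ass:analytic} holds, and let $\gamma>0$ be any rational such that $\Omega(\lambda)=\sup_{\eps>0}\omega(\eps,\lambda)/\eps^\gamma$ is finite for $\lambda\in(0,1]$. There is $K\ge1$, not depending on $c$ or $\alpha$, such that \eqref{eq:main} holds whenever
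\[
x>2K\,\Omega\Big(\frac{\lambda}{2K}\Big),\qquad\lambda=\min\Big\{1,\frac{\alpha}{cK}\Big\}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:upper}}
For $z=(\theta,v,x)$ with $x>0$, and for $t>0$, let $\Delta(z,t)$ be the supremum of $|\kappa(\tilde\theta)-\kappa(\theta)|$ over those $\tilde\theta$ satisfying
\begin{equation}\label{eq:violation}
|\kappa(\tilde\theta)-\kappa(\theta)|>x\|m(\theta)+tv-m(\tilde\theta)\|^\gamma,
\end{equation}
with $\Delta=0$ if there are none. The event in \eqref{eq:main} fails at $\eta=tv$ exactly when $t$ lies in $B(z)=\{t>0:\Delta(z,t)>0\}$. The function $\Delta$ is definable. We claim that there is $K\ge1$ such that, for all $z$:
\begin{itemize}
\item[(1)] $B(z)$ is a union of at most $K$ intervals;
\item[(2)] for each $\lambda\in(0,1]$, the interval $[1,1+\lambda]$ contains a closed interval $I$ of length at least $\lambda/K$ with $\sup_I\Delta(z,\cdot)\le K\inf_I\Delta(z,\cdot)$.
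\end{itemize}
Claim (1) is (F2). For (2), apply (F3) to $\Delta$. By (F2), the sections of the pieces at $z$ consist of at most $K_0$ intervals in total, where $K_0$ does not depend on $z$. So some open subinterval of $[1,1+\lambda]$ of length $\lambda/K_0$ lies in the section of a single piece. This subinterval does not contain $\phi(z)$. On its middle third, $|t-\phi(z)|$ therefore varies by a factor of at most $2$, and $\Delta$ by a factor of at most $3\cdot2^{|r|}$. There are finitely many exponents $r$, which proves (2).

Now take $x$ and $\lambda$ as in the statement, and suppose some interval in $B(z)$ has logarithmic length greater than $\lambda$. It then contains $[t_0,(1+\lambda)t_0]$ for some $t_0$, and after rescaling $v$ we may take $t_0=1$. Choose $I$ as in (2) and let $\delta=\inf_I\Delta$, which is positive by (2). For each $t\in I$ there is a $\tilde\theta$ satisfying \eqref{eq:violation} with
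\[
\delta/2\le|\kappa(\tilde\theta)-\kappa(\theta)|\le K\delta .
\]
Hence $I\subseteq E(\theta,v,\eps,\delta/2)$ for $\eps=(K\delta/x)^{1/\gamma}$. Since $I\subseteq[1,2]$, the ratio of its endpoints is at least $1+\lambda/(2K)$. Rescaling $v$ once more gives
\[
\frac\delta2\le\omega\Big(\eps,\frac\lambda{2K}\Big)\le\Omega\Big(\frac\lambda{2K}\Big)\frac{K\delta}{x},
\]
which contradicts the choice of $x$. Thus $\mu(B(z))\le K\lambda\le\alpha/c$ for all $\theta$ and $v$, and Lemma \ref{lem:rays}(ii) gives \eqref{eq:main}. $\Box$

\paragraph{Proof of Proposition \ref{prop:rate}}
Part (a) follows from Lemmas \ref{lem:exponent} and \ref{lem:upper}. For (b), let $\beta$ be the $\Phi$-measure of $[1,1+\lambda_0]$ and let $\alpha_0=\beta/8$. By Lemma \ref{lem:exponent} there is $b>0$ such that, for each small $\sigma$, some $(\theta,v)$ satisfies
\[
[1,1+\lambda_0]\subseteq E(\theta,v,\sigma/4,b\sigma^\gamma).
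\]
By Lemma \ref{lem:lower}, some $t$ in this interval has $h_\sigma(t)\le1/8$. For the corresponding $\tilde\theta$, the right side of \eqref{eq:lower} is at least $1-\frac18-\frac18-\frac14=\frac12$. $\Box$

\paragraph{Proof of Proposition \ref{prop:contact}}
By compactness, regularity implies that for some $b_0>0$,
\begin{equation}\label{eq:lip}
\|m(\tilde\theta)-m(\theta)\|\ge b_0|\tilde\theta-\theta|\quad\text{for all }\theta,\tilde\theta\in\Theta.
\end{equation}

(a) We first show that there is $K_1$ such that any segment lying within distance $\eps\le1$ of $\M$ has length at most $K_1\eps^{1/\ell}$. If not, there are segments $\{y_n+tu_n:0\le t\le s_n\}$ within $\eps_n$ of $\M$, with $\|u_n\|=1$ and $\eps_n=o(s_n^\ell)$. The $s_n$ are bounded, so $\eps_n\to0$. Replacing $s_n$ by $\min\{s_n,\eps_n^{1/(2\ell)}\}$, we may assume $s_n\to0$. Passing to a subsequence, $y_n\to m(\theta)$ for some $\theta\in\Theta$, and $u_n\to u$.

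Choose a $k\times(k-p)$ matrix $D$ whose columns complete those of the Jacobian at $\theta$ to a basis. By the inverse function theorem, there are smooth maps $\vartheta$ and $F$ near $m(\theta)$ such that
\begin{equation}\label{eq:coords}
y=m(\vartheta(y))+DF(y),
\end{equation}
with $\vartheta(m(\tilde\theta))=\tilde\theta$ and $F(m(\tilde\theta))=0$ for $\tilde\theta$ near $\theta$. By \eqref{eq:lip}, $F$ vanishes at all points of $\M$ near $m(\theta)$. Hence $F_n(t)=F(y_n+tu_n)$ is $O(\eps_n)$ on $[0,s_n]$. Its Taylor polynomial of degree $\ell$ at zero is then $O(\eps_n+s_n^{\ell+1})=o(s_n^\ell)$ on $[0,s_n]$. Rescale to $[0,1]$ and use the equivalence of norms on polynomials of degree at most $\ell$. This gives $F_n^{(i)}(0)s_n^i=o(s_n^\ell)$, so $F_n^{(i)}(0)\to0$ for $0\le i\le\ell$. It follows that $F(m(\theta)+tu)=O(|t|^{\ell+1})$. By \eqref{eq:coords} this line has contact of order $\ell+1$, a contradiction.

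Now suppose $[1,1+\lambda]\subseteq E(\theta,v,\eps,\delta)$ with $\eps,\lambda\le1$. Then $\lambda\|v\|\le K_1\eps^{1/\ell}$, while \eqref{eq:lip} at $t=1$ gives $b_0\delta\le\|v\|+\eps$. Since $\omega$ is also bounded, there is $K_2$ with $\omega(\eps,\lambda)\le K_2\eps^{1/\ell}/\lambda$ for all $\eps>0$ and $\lambda\le1$. Lemma \ref{lem:upper} with exponent $1/\ell$ gives the stated critical value. Identification along rays follows from Proposition \ref{prop:iff}.

(b) Let $m(\vartheta(t))=m(\theta)+tv+O(|t|^\ell)$ with $\theta$ interior. Since $v\ne0$, we have $\dot\vartheta(0)\ne0$. Since $\alpha<1/2$, we can choose $a>0$ so that the $\Phi$-measure $\beta$ of $A=\{t:a\le|t|\le1/a\}$ satisfies $\zeta=1-\alpha-\alpha/\beta>0$. There is $K$ such that, for all small $\tau>0$ and all $t\in A$, the point $\tilde\theta=\vartheta(\tau t)$ lies in $\Theta$ and
\[
\|m(\theta)+t\tau v-m(\tilde\theta)\|\le K\tau^\ell,\qquad|\tilde\theta-\theta|\ge\tau/K.
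\]
Apply Lemma \ref{lem:lower} with direction $\tau v$, where $\tau^\ell=\zeta\sigma/(2K)$. For some $\tilde\theta$ it gives $Pr_{\tilde\theta,\sigma}\{\diam C\ge\tau/K\}\ge\zeta/2$. $\Box$

\paragraph{Proof of Proposition \ref{prop:generic}}
(a) Small perturbations preserve the rank condition, and preserve \eqref{eq:lip} with a smaller constant, so they preserve regularity. Let $j=\ell^*$, and let $\mathcal V$ be the space of polynomial maps $\R^p\to\R^k$ of degree at most $j$. Consider curves $\vartheta_z(t)=\sum_{i=0}^jz_it^i$, with $z_0$ in an open neighborhood of $\Theta$ on which $m$ is analytic and $|z_1|=1$. The vectors $z$ form a manifold of dimension $p(j+1)-1$. Let $\Psi(\psi,z)\in\R^{k(j-1)}$ collect the Taylor coefficients of $t^2,\dots,t^j$ in $(m+\psi)(\vartheta_z(t))$.

For $w\in\R^k$, adding $w\cdot(z_1'(\theta-z_0))^i$ to $\psi$ adds $w$ to the coefficient of $t^i$ and leaves lower coefficients unchanged. So $\Psi$ is a submersion. Its zero set is a manifold of dimension
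\[
\dim\mathcal V+p(j+1)-1-k(j-1),
\]
which is less than $\dim\mathcal V$ because $(k-p)j\ge k+p$. The projection of the zero set onto $\mathcal V$ is therefore Lebesgue null. If a line has contact of order $j+1$ with $m+\psi$, then rescaling $t$ and taking the Taylor polynomial of $\vartheta$ gives a $z$ with $\Psi(\psi,z)=0$. So all such $\psi$ lie in that null set.

(b) If $k\ge3p$ then $\ell^*=2$, and any tangent line at an interior point will do. Otherwise let $j=\ell^*-1\ge2$. Then $(k-p)j<k+p$, which is equivalent to
\begin{equation}\label{eq:count}
(k-p)(j-1)\le2p-1.
\end{equation}
Translate $\Theta$ so that $0$ is interior, and consider $m(\theta)=(\theta,h(\theta))$ for a polynomial map $h:\R^p\to\R^{k-p}$. Any such model is regular. For $w=(w_2,\dots,w_p)$, let $H_{a,i}(\theta,w)$ be the coefficient of $t^i$ in $h_a(\theta+t(1,w))$, where $1\le a\le k-p$ and $2\le i\le j$. A zero of $H=(H_{a,i})$ gives a line with contact of order $j+1=\ell^*$.

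We construct $h$ so that $H$ vanishes and is a submersion at the origin. List the indices $(a,i)$ lexicographically and group them into consecutive pairs. By \eqref{eq:count} there are at most $p-1$ pairs, so each can be given its own label $r\in\{2,\dots,p\}$. Starting from $h=0$:
\begin{itemize}
\item for a pair $(a,i),(a,i+1)$, add $\theta_1^i\theta_r$ to $h_a$;
\item for a pair $(a,j),(a+1,2)$, add $\theta_1^j\theta_r$ to $h_a$ and $\theta_1\theta_r$ to $h_{a+1}$;
\item if the last index $(k-p,j)$ is unpaired, add $\theta_1^{j+1}$ to $h_{k-p}$.
\end{itemize}
Up to terms of second order in $(\theta,w)$, evaluating along $\theta+t(1,w)$ turns $\theta_1^i\theta_r$ into $t^i\theta_r+t^{i+1}w_r$, and turns $\theta_1^{j+1}$ into $t^{j+1}+(j+1)t^j\theta_1$. Thus $H(0,0)=0$. The two components of $H$ in the pair labeled $r$ have linear parts $\theta_r$ and $w_r$, and an unpaired component has linear part $(j+1)\theta_1$. These are linearly independent, as required.

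A model close to $m$ in $C^{j+1}$ is, near the origin, the graph of a function close to $h$ in $C^{j+1}$. The associated map is close to $H$ in $C^1$, so by the inverse function theorem it has a zero near the origin. $\Box$

\paragraph{Proof of Proposition \ref{prop:explicit}}
Fix $\theta$ and translate so that $m(\theta)=0$. Inequality \eqref{eq:circle} holds when $\eta=0$, so let $\eta=tv$ with $\|v\|=1$. For $y\ne0$ write $y^*=y/\|y\|^2$, and recall that $\|y^*-z^*\|=\|y-z\|/(\|y\|\|z\|)$. With $s=1/t$, it follows that \eqref{eq:circle} fails exactly when $\|sv-z^*\|<1/x$ for some $z\in\M\setminus\{0\}$.

Suppose it fails at $s_1<s_2$, with corresponding points $z_1,z_2$. The affine combination $w=(s_2z_1^*-s_1z_2^*)/(s_2-s_1)$ satisfies
\[
\|w\|=\frac{\|s_2(z_1^*-s_1v)-s_1(z_2^*-s_2v)\|}{s_2-s_1}<\frac1x\cdot\frac{s_2+s_1}{s_2-s_1}.
\]
On the other hand $\|w\|\ge1/(2R)$. If $z_1\ne z_2$, this is because inversion maps the circle through $0,z_1,z_2$, of radius $R_0\le R$, to a line at distance $1/(2R_0)$ from the origin, and $w$ lies on that line. If $z_1=z_2$, it is because $w=z_1^*$ and $\|z_1\|\le2R$. Therefore
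\[
\tanh\Big(\frac12\log\frac{s_2}{s_1}\Big)=\frac{s_2-s_1}{s_2+s_1}<\frac{2R}{x}=\tanh\Big(\frac\alpha{2c}\Big).
\]
The failure set thus has logarithmic length at most $\alpha/c$, and Lemma \ref{lem:rays}(ii) applies.

For the second claim let $\Delta=\|m(\theta_W)-m(\theta)\|$. Since $\|\eta\|\ge\Delta-J^{1/2}$, \eqref{eq:circle} gives $\Delta(\Delta-J^{1/2})\le xJ^{1/2}$, which implies the bound. Finally, if $\M$ is a circle of radius $R$, let $v$ point to its center. The failure set is then $\{t:|1/t-1/(2R)|<1/x\}$, which has logarithmic length exactly $\alpha/c$. $\Box$

\paragraph{Proof of Proposition \ref{prop:poly}}
Define $E$ and $\omega$ with $v(t)$ in place of $tv$. The family of paths is definable, contains the zero path, and is closed under rescaling of $t$. The proofs of Lemmas \ref{lem:rays}(ii), \ref{lem:exponent}, and \ref{lem:upper} use only these properties and the convergence $\omega(\eps,\lambda)\to0$ as $\eps\to0$.

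Suppose this convergence fails. Then $[1,1+\lambda]\subseteq E(\theta_n,v_n,\eps_n,\delta)$ for some $\delta>0$ and $\eps_n\to0$. The paths $v_n$ are uniformly bounded on $[1,1+\lambda]$, so their coefficients are bounded. Any limit point $(\theta,v)$ of $(\theta_n,v_n)$ has $[1,1+\lambda]\subseteq Z(\theta,v)$, a contradiction. This proves the first claim.

For the second, suppose $Z(\theta,v)$ has positive measure in a regular model with $\kappa(\theta)=\theta$. By (F2) it contains an open interval. By injectivity $v\ne0$, so $\dot v(t_0)\ne0$ at some $t_0$ in that interval. The coordinates \eqref{eq:coords} at $m(\theta)+v(t_0)$ then give a smooth curve $\vartheta$ with $\dot\vartheta(0)\ne0$ along which $m(\vartheta(t))=m(\theta)+v(t_0+t)$ is a polynomial of degree at most $d$. Now repeat the proof of Proposition \ref{prop:generic}(a) with $j=\lceil(kd+p)/(k-p)\rceil$, letting $\Psi$ collect the coefficients of $t^{d+1},\dots,t^j$. Since $k(j-d)>p(j+1)-1$, the perturbations that admit such a curve form a null set. $\Box$

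\paragraph{Proof of Proposition \ref{prop:sample}}
If $\|Y_n-Y\|\le r_n$ then $Q(\theta_n)^{1/2}\le J_n^{1/2}+r_n$. Coverage follows by taking $\tilde\theta=\theta_n$ in \eqref{eq:main}. For the lower bounds, Lemma \ref{lem:lower} uses coverage only when the observation is distributed $N(m(\theta),vv'+\sigma^2W^{-1})$ for some $\theta$ and $v$, possibly with $v=0$. With $\sigma=n^{-1/2}$, this is the distribution of $Y_n$ under the normal prior $\eta\sim N(0,vv')$. $\Box$

\paragraph{Proof of Proposition \ref{prop:huber}}
(a) We first reduce to finitely many moments. Fix $\theta\in\Theta$ and a unit vector $u$. By Assumption \ref{ass:lik}(ii) and the duality of $L^1$ and $L^\infty$, there are $p+1$ bounded functions whose integrals against $\partial_1f_\theta,\dots,\partial_pf_\theta,\partial_u^2f_\theta$ form a non-singular matrix. The same functions work in a neighborhood of $(\theta,u)$. By compactness, there is a finite vector $\varphi$ of bounded functions such that $m(\theta)=\int\varphi\,dP_\theta$ has $\partial_1m,\dots,\partial_pm,\partial_u^2m$ linearly independent for all $(\theta,u)$. This $m$ separates all distinct parameters within some fixed distance of one another. The remaining pairs form a compact set, so by Assumption \ref{ass:lik}(i) they are separated after adding finitely many bounded functions to $\varphi$. The resulting $m$ is regular. It has no contact of order three with a line, since such contact would give $\partial_u^2m+\sum_i\ddot\vartheta_i(0)\partial_im=0$ with $u=\dot\vartheta(0)\ne0$.

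Scale the $k$ components of $\varphi$ to lie in $[-1,1]$. Set $W=I$ and $Y=\int\varphi\,dP$, and let $Y_n$ be the sample mean of $\varphi$. Under any prior in $\Pi_c^H$, $\eta=T(\int\varphi\,dG-m(\theta))$ satisfies Assumption \ref{ass:prior}. Also $E_P\|Y_n-Y\|^2\le k/n$. Apply Proposition \ref{prop:contact}(a) with $\ell=2$ and level $\alpha/2$, and then Proposition \ref{prop:sample} with $r_n=\sqrt{2k/(n\alpha)}$. The ball with center $\theta_n$ and radius $x(J_n^{1/2}+r_n)^{1/2}$ has coverage $1-\alpha$. For every $P$,
\[
J_n^{1/2}\le\|Y_n-Y\|+2\sqrt k\,d_{TV}(P),
\]
so Jensen's inequality gives the bound on the expected diameter.

(b) Take $\theta_0$ and $u$ from Assumption \ref{ass:lik}(iii). For small $\tau>0$ and $t\in[0,1]$, let $\theta_t=\theta_0+t\tau u$ and $P^t=(1-t)P_{\theta_0}+tP_{\theta_1}$. Let $U$ be uniform on $(0,1)$. The two priors
\[
(\theta,G,T)=(\theta_0,P_{\theta_1},U)\qquad\text{and}\qquad(\theta,G,T)=(\theta_1,P_{\theta_0},1-U)
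\]
both belong to $\Pi_c^H$ and give the same distribution for the sample. Hence there is a $t$ such that, when sampling from $P^t$, the set $C_n$ contains both $\theta_0$ and $\theta_1$ with probability at least $1-2\alpha$. On that event $\diam C_n\ge\tau$.

By Taylor's theorem, the densities of $P^t$ and $P_{\theta_t}$ differ by
\[
\tau^2\int_0^1(\min\{s,t\}-st)\,\partial_u^2f_{\theta_s}\,ds .
\]
By Jensen's inequality and Assumption \ref{ass:lik}(iii), the $\chi^2$ divergence of $P^t$ from $P_{\theta_t}$, and hence the Kullback--Leibler divergence, is at most $K_1^2\tau^4$ for a constant $K_1$. Pinsker's inequality gives $d_{TV}(P^t)\le K_1\tau^2$, and bounds the total variation distance between the two $n$-fold products by $K_1\sqrt n\,\tau^2$.

Choose $b_1>0$ small enough that the above applies for $\tau\le b_1$ and that $K_1b_1^2\le(1-2\alpha)/2$. Taking $\tau=b_1\eps^{1/2}$ gives $d_{TV}(P^t)\le\eps$ and $E_{P^t}[\diam C_n]\ge(1-2\alpha)b_1\eps^{1/2}$. Taking $\tau=b_1n^{-1/4}$ gives $E_{P_{\theta_t}}[\diam C_n]\ge(1-2\alpha)b_1n^{-1/4}/2$, where $d_{TV}(P_{\theta_t})=0$. The larger of these two bounds proves the claim with $b=(1-2\alpha)b_1/4$. $\Box$

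\end{document}
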